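\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbR{\mathbb{R}}
\newcommand\bbZ{\mathbb{Z}}
\newcommand\pP{\mathbb P}
\newcommand\M{\mathbf{M}}
\newcommand\cB{\mathcal{B}}
\newcommand\cD{\mathcal{D}}
\newcommand\ii{\mathrm{i}}
\newcommand\tw{\operatorname{tw}}
\newcommand\per{\operatorname{per}}
\newcommand\sP{\ensuremath{\#\mathrm{P}}}
\newcommand\sW{\ensuremath{\#\mathrm{W}[1]}}

\begin{document}

\title[The $q$-Queens Problem on Convex Boards]{The $q$-Queens Problem on Convex Boards.\\ The Cost of Counting}
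\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rider is a chess piece with unbounded straight-line moves. For every rider we determine how hard it is to count the nonattacking placements of $q$ copies on a convex board contained in an $N\times N$ square.

With one move direction the count takes polynomial time. With two it is \sP-complete, yet it can be done in time $2^{O(q)}N^{O(1)}$. With three or more it is both \sP-complete and \sW-complete, and under the Exponential Time Hypothesis it cannot be done in time $f(q)N^{o(q/\log^2q)}$. Thus exhaustive search is nearly optimal.

For the ordinary queen, the \sW-completeness and the lower bound already hold on the empty $N\times N$ chessboard with its four corners slightly rounded. On the unrounded chessboard, by contrast, there is a quasipolynomial formula for every $q$.
\end{abstract}

\maketitle
\tableofcontents

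\section{Introduction}\label{intro}

In how many ways can $n$ nonattacking queens stand on an $n\times n$ chessboard? The growth rate of this number is known \cite{Simkin}, but no usable exact formula is. Chaiken, Hanusa, and Zaslavsky \cite{QQ1,QQ2} let the number $q$ of pieces vary separately from the size of the board. They also allowed any \emph{rider} (a piece with unbounded straight-line moves) and any convex board. They proved that on the dilates of a fixed rational polygon the count is a quasipolynomial of degree $2q$. So each $q$ has a formula, and once that formula is known the size of the board hardly affects the cost of counting.

The formulas have been hard to find. In \cite{QQ2} they are obtained on the square board for two pieces, and for up to four pieces that have a single move. Two-move riders are proposed there as the next case, and the cost of the general formula, compared with other ways of counting, is left unexamined.

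We show that the difficulty is intrinsic, and that it depends on the rider only through its number of moves. Take as input a number $q$ and a convex board inside an $N\times N$ square. Our results are in the following table, where ETH is the Exponential Time Hypothesis.

\begin{center}
\medskip
\begin{tabular}{c|l|l}
Moves & Classical complexity & Dependence on $q$ \\ \hline
$1$ & polynomial time & polynomial time \\
$2$ & \sP-complete & time $2^{O(q)}N^{O(1)}$ \\
$\geq3$ & \sP-complete & \sW-complete; under ETH, \\
 & & not in time $f(q)N^{o(q/\log^2q)}$
\end{tabular}
\medskip
\end{center}

The algorithms are in Section~\ref{few} and the \sP-completeness is Theorem~\ref{T:sharpP}. The main result is the last entry, Theorem~\ref{T:three}. Trying every placement takes time $N^{2q+O(1)}$, so the exponent can be improved by at most a factor of order $\log^2q$.

For the queen this happens very close to the classical board. By Theorem~\ref{T:rounded}, for every $\epsilon>0$ the last entry holds for convex boards that agree with the $N\times N$ chessboard outside four corner squares of side $N^\epsilon$. The quasipolynomial formulas for the square therefore have no efficient extension to these boards, unless \sW\ is tractable.

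\medskip
Earlier hardness results rely on obstacles or on nonconvex boards. On an arbitrary set of squares, counting $q$ rooks is \sW-hard \cite{CM}. Completing a partial placement of queens is NP-complete and \sP-complete \cite{GJN}, and maximizing the number of queens on a polyomino is NP-complete \cite{LRM}. The closest result is the recent theorem of Liu and Meng \cite{LM} that the permanent of a staircase matrix is \sP-complete, which settled a case left open in \cite{DJM}. It concerns rooks, and staircases are not in general convex. It is the starting point of Section~\ref{many} and is not used elsewhere. A change of behavior at three moves was observed in \cite{QQ4} for denominators. Chords of the board in the move directions were studied, for two moves, by Hanusa and Mahankali \cite{HM}.

The main proof has three ingredients. First, small parts of a convex board can be shaved off independently, so inclusion--exclusion can confine each piece to a part of its own. Second, a piece confined to a two-dimensional part detects whether three attack lines are concurrent, and concurrency can encode any binary relation. Third, the chords of a conic in three directions form a honeycomb, which can be perturbed into a network of nearly linear treewidth. The network is built in Section~\ref{patterns} and the board in Section~\ref{three}.

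We do not prove that the $n$-Queens Problem on the exact square is hard. That question and a few others are in Section~\ref{last}.

\section{Preliminaries}\label{prelim}

Write $[n]:=\{1,\ldots,n\}$. A rider $\pP$ is given by a finite, nonempty set $\M$ of \emph{basic moves}, which are primitive, pairwise nonparallel vectors in $\bbZ^2$. Put
$$
\xi_m(z):=\det(m,z).
$$
Pieces at $z,z'\in\bbZ^2$ \emph{attack} each other along $m\in\M$ if $\xi_m(z)=\xi_m(z')$. The queen has the basic moves $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$.

A \emph{board} is the set $B$ of lattice points in a bounded convex subset of $\bbR^2$. The same sets arise as the interior lattice points of rational convex polygons, which is the convention of \cite{QQ1}. The number of nonattacking configurations of $q$ indistinguishable pieces on $B$ is $u_\pP(q;B)$.

The rider is always fixed. The input consists of $q$ and of $B$, presented as an $N\times N$ array of zeros and ones. We use \sP-hardness under polynomial-time Turing reductions, and \sW-hardness under fixed-parameter Turing reductions with parameter $q$ \cite{FG}. A \sW-hard problem has no algorithm with time $f(q)N^{O(1)}$ unless counting $q$-cliques has one. The letter $f$ in a time bound denotes a computable function. ETH asserts that 3-SAT in $n$ variables requires time $2^{\Omega(n)}$. Since $u_\pP(q;B)$ counts the independent $q$-sets of a graph, it belongs to both \sP\ and \sW.

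We quote two theorems. A \emph{staircase matrix} is a square $0$--$1$ matrix whose row $a$ has its ones exactly in the columns $b$ with $l_a<b\leq r_a$, where $l_a$ and $r_a$ are weakly increasing. Its bipartite graph is called monotone, or a bipartite permutation graph, and a staircase ordering of such a graph can be found in polynomial time \cite{SBS}.

\begin{thm}[Liu and Meng \cite{LM}]\label{T:LM}
Computing the permanent of a staircase matrix is \sP-complete.
\end{thm}

A \emph{constraint system} on a graph $H$ consists of a domain $[n]$ and a relation $R_{uv}\subseteq[n]^2$ for each edge $uv$. A \emph{solution} is a map $V(H)\to[n]$ that satisfies every relation. Treewidth is denoted by $\tw$.

\begin{thm}[Dalmau and Jonsson \cite{DJ}; Marx \cite{Marx}]\label{T:CSP}
Consider constraint systems on the graphs $H$ of a recursively enumerable class of unbounded treewidth.
\begin{enumerate}[\rm(a)]
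\item Counting their solutions, with parameter $|V(H)|$, is \sW-hard.
\item Under ETH, the existence of a solution cannot be decided in time $f(H)\,n^{o(\tw H/\log\tw H)}$.
\end{enumerate}
\end{thm}

\section{One Move or Two}\label{few}

If $\pP$ has one move, then $u_\pP(q;B)$ is the $q$th elementary symmetric function of the sizes of the lines of $B$ in that direction. This is computable in polynomial time.

For two moves we adapt the merging method of Guillemot and Marx \cite{GM}, which underlies twin-width \cite{BKTW}. A \emph{division} of $[N]^2$ partitions the rows into intervals and the columns into intervals. These intervals are its \emph{parts}, and the product of a row part and a column part is a \emph{block}. A block is \emph{mixed} if it meets both $B$ and its complement.

\begin{lem}\label{L:division}
Given a board $B\subseteq[N]^2$, one can pass in polynomial time from the finest division to the coarsest, merging two consecutive parts at each step, so that no part ever belongs to more than $48$ mixed blocks.
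\end{lem}

\begin{proof}
Mark the two end cells of every nonempty row and column of $B$, and call a block marked if it contains a marked cell. Every mixed block is marked.

By convexity, the left ends of the rows move weakly leftward and then weakly rightward. The other three kinds of end behave similarly. So the marked cells lie on eight monotone chains, and a division with $s$ row parts and $t$ column parts has at most $8(s+t)$ marked blocks.

Suppose $s\geq t$ and $s\geq2$; the other case is symmetric. There are at least $s/3$ disjoint pairs of consecutive row parts, so some pair belongs to at most $48$ marked blocks in all. Merge that pair.

A part created by merging thus belongs to at most $48$ marked blocks, and later merges of perpendicular parts cannot increase the number. A part that is a single row or column belongs to at most two mixed blocks, because it meets $B$ in an interval.
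\end{proof}

\begin{thm}\label{T:two}
If\/ $|\M|=2$, then $u_\pP(q;B)$ can be computed in time $2^{O(q)}N^{O(1)}$.
\end{thm}

\begin{proof}
Pieces in different cosets of the lattice generated by $\M$ never attack each other. In the basis $\M$, each coset of $B$ is a board of size $O(N)$ on which $\pP$ is the rook. The generating polynomials $\sum_q u_\pP(q;\cdot)z^q$ of the cosets multiply, so it suffices to treat the rook. Enlarging $N$ if necessary, we may assume $\varnothing\neq B\neq[N]^2$.

For a division $\cD$ from Lemma~\ref{L:division}, let $B_\cD$ be the set of cells of $B$ that lie in mixed blocks. Let $G_\cD$ be the graph on the parts whose edges are the mixed blocks. A \emph{profile} $\pi$ assigns nonnegative integers to the parts, with total at most $2q$. Let $r_\cD(\pi)$ count the nonattacking rook placements on $B_\cD$ that have exactly $\pi(I)$ rooks in each part $I$.

Every such rook lies in a block that is an edge of $G_\cD$ inside the support of $\pi$. Hence $r_\cD(\pi)$ is the product of its values on the restrictions of $\pi$ to the connected components of the support. We store only the values with connected support. Since $G_\cD$ has bounded degree, there are $2^{O(q)}N$ of them.

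For the finest division $B_\cD$ is empty. For the coarsest it is $B$, and the answer is one of the stored values. It remains to pass from $\cD$ to the next division $\cD'$.

The set $B_{\cD'}$ is the union of $B_\cD$ and some blocks $\beta$ of $\cD$ that lie entirely in $B$, each involving one of the two merged parts. Classify placements by their profile $\pi$ in $\cD$ and by the number $j_\beta$ of rooks in each of these blocks. Let $j(I)$ be the sum of the $j_\beta$ over the blocks that involve $I$. Placing the rooks of $B_\cD$ first, we get
$$
r_{\cD'}(\pi')=\sum_{\pi}\sum_{(j_\beta)} r_\cD(\pi-j)\,
\frac{\prod_I\big(|I|-\pi(I)+j(I)\big)_{j(I)}}{\prod_\beta j_\beta!}\,.
$$
Here $\pi$ ranges over the profiles that merge to $\pi'$, we require $j\leq\pi$, and $(x)_k$ is the falling factorial. There are at most $2q+1$ choices of $\pi$, and only $O(q)$ of the $j_\beta$ can be nonzero. So the sum has $2^{O(q)}$ terms.
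\end{proof}

\section{Many Pieces}\label{many}

Next we show that two moves suffice for \sP-hardness. On a board with long rows, the number of placements with one piece in each row is a polynomial in the endpoints of the rows, as in \cite{FZ,Strip}. Convexity limits the sizes of the endpoints but not their residues modulo a prime. Working modulo primes to obtain values that are otherwise unavailable is a device of Brightwell and Winkler \cite{BW}.

We need a version, with small integers, of a known representation of staircase matrices \cite{SS}.

\begin{lem}\label{L:band}
Given an $n\times n$ staircase matrix $A$ with no zero row, one can find in polynomial time positive integers $x_1<\cdots<x_n$, $y_1<\cdots<y_n$, and $W$, all $O(n^2)$, such that $A_{ab}=1$ if and only if\/ $0<y_b-x_a<W$.
\end{lem}

\begin{proof}
First we find increasing real sequences with
$$
y_b<x_a\ \ (b\leq l_a),\qquad x_a<y_b<x_a+1\ \ (l_a<b\leq r_a),\qquad x_a+1<y_b\ \ (b>r_a).
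$$
Merge the two sequences of variables into one list in which $y_b$ precedes $x_a$ exactly when $b\leq l_a$. Assign increasing values along the list. Call $a$ \emph{open} if $x_a$ has been assigned and $y_{r_a}$ has not. Keep each new value below $x_a+1$ for every open $a$. If the new variable is $y_b$, also put it above $x_{a'}+1$ for every $a'$ with $r_{a'}<b$. These demands are compatible, since every such $a'$ is smaller than every open $a$.

Each inequality has the form $z-z'<c$ with $c\in\{0,\pm1\}$. Because the system is solvable, the constants $c$ along any directed cycle of inequalities sum to at least $1$. A simple cycle has length at most $W:=2n$, so the system $z-z'\leq Wc-1$ has no negative cycle. A shortest-path computation and a translation give the required integers.
\end{proof}

\begin{thm}\label{T:sharpP}
If\/ $|\M|\geq2$, then computing $u_\pP(q;B)$ is \sP-complete.
\end{thm}

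\begin{proof}
After a fixed unimodular change of coordinates, one basic move is $(1,0)$ and the others have positive second coordinates. Let $D$ be the least common multiple of these second coordinates, and let $c\geq1$ bound the absolute values of the first coordinates. Pieces at $(X_i,i)$ and $(X_j,j)$, with $i<j$, attack each other exactly when $X_j-X_i$ lies in a certain set $E_{ij}$. Its elements have absolute value at most $c(j-i)$, and it has $|\M|-1$ elements when $D$ divides $j-i$.

We compute $\per A$ for an $n\times n$ staircase matrix $A$, which we may assume has no zero row. Multiply the integers of Lemma~\ref{L:band} by $D$, and let $q$ be the least multiple of $D$ greater than $x_n+y_n$. Among the rows $1,\ldots,q$, call the rows $x_a$ \emph{lower}, the rows $q-y_b$ \emph{upper}, and the rest \emph{plain}. Every lower row precedes every upper row. Put
$$
(f_i,g_i):=\begin{cases}(0,0)&\text{if $i$ is lower},\\ (1,1)&\text{if $i$ is upper},\\ (0,1)&\text{if $i$ is plain},\end{cases}
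\qquad
\begin{aligned}\phi_i&:=(4i-2q+1)^2,\\ \psi_i&:=(4i-2q+2W-1)^2.\end{aligned}
$$
The $\phi_i$ are distinct odd squares, and so are the $\psi_i$. For $i<j$,
\begin{equation}\label{E:order}
\phi_i>\phi_j\iff i+j<q,\qquad\qquad \psi_j>\psi_i\iff i+j>q-W.
\end{equation}

\emph{The boards.} Let $p>\max(q,|\M|)$ be prime and let $0\leq t\leq q$. Put $Z:=8+\max\phi_i+\max\psi_i$ and
$$
\alpha_i:=pcq^2\phi_i+\rho_i,\qquad \beta_i:=pcq^2(Z-\psi_i)+\rho'_i,
$$
where $\rho_i,\rho'_i\in\{0,\ldots,p-1\}$ are chosen so that $\alpha_i\equiv tf_i$ and $\beta_i\equiv tg_i+1\pmod p$. The sequence $\alpha$ is convex and $\beta$ is concave. Hence
$$
B:=\{(X,i)\in\bbZ^2: i\in[q],\ \alpha_i<X<\beta_i\}
$$
is a board, of size polynomial in $p$ and $q$. Any two of the $2q$ numbers $\alpha_i,\beta_j$ differ by more than $2cq^2+1$, and every $\beta_j$ exceeds every $\alpha_i$.

\emph{The count.} A nonattacking configuration of $q$ pieces has one piece in each row. Apply inclusion--exclusion to the equations $X_j-X_i=e$ with $e\in E_{ij}$. A consistent set $\Gamma$ of equations is a graph on $[q]$. On each component $K$ it forces $X_i=X+o_i$, where $X$ is free and $|o_i|\leq cq^2$.

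Let $i(K)$ and $j(K)$ be the elements of $K$ that maximize $\phi$ and $\psi$, respectively. Because the endpoints are so far apart, the number of choices of $X$ is
$$
\beta_{j(K)}-\alpha_{i(K)}-1+o_{i(K)}-o_{j(K)}.
$$
Therefore $u_\pP(q;B)\equiv\Phi(t)\pmod p$, where
$$
\Phi(t):=\sum_\Gamma(-1)^{|\Gamma|}\prod_K\Big[\big(g_{j(K)}-f_{i(K)}\big)t+o_{i(K)}-o_{j(K)}\Big]
$$
is an integral polynomial that does not depend on $p$.

\emph{The leading coefficient.} A singleton component contributes $t$ if it is plain and $0$ otherwise. So a nonzero term has at most $(q-2n)+n$ components. Equality holds only if the plain rows are singletons and the other rows are joined in pairs.

Each such pair carries exactly one equation, which can be chosen in $|\M|-1$ ways. The coefficient of $t$ in its factor is $f_{j(K)}-f_{i(K)}$. This vanishes for two lower or two upper rows. For the pair $\{x_a,q-y_b\}$, Equation~\eqref{E:order} shows that it is $1$ if $0<y_b-x_a<W$, and that $i(K)=j(K)$ otherwise. Thus it equals $A_{ab}$. We conclude that $\deg\Phi\leq q-n$ and
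$$
[t^{q-n}]\,\Phi(t)=(1-|\M|)^n\per A.
$$

Interpolating at $t=0,\ldots,q$ gives $\per A$ modulo $p$. The first $n$ primes greater than $\max(q,|\M|)$ have polynomial size, and their product exceeds $n!$, so they determine $\per A$. Now apply Theorem~\ref{T:LM}.
\end{proof}

\section{Attack Patterns in Convex Position}\label{patterns}

From now on $|\M|\geq3$. Fix three distinct basic moves $m_1,m_2,m_3$.

A \emph{drawing} of a graph assigns to its nodes distinct points $p_\nu\in\bbQ^2$ with two properties. Every $p_\nu$ is a vertex of their convex hull. And for $\nu\neq\mu$, the vector $p_\nu-p_\mu$ is parallel to a basic move if and only if $\nu\mu$ is an edge. That move is the \emph{direction} of the edge. No three of the points are collinear, so the edges at a node have different directions.

Given a graph $H$, form $H^+$ by subdividing each edge with a new node $w$ and attaching a new leaf $w'$ to $w$. We call the vertices of $H$ \emph{variables}, the nodes $w$ \emph{junctions}, and the leaves $w'$ \emph{tables}. Our goal is to draw $H^+$ for graphs $H$ of very large treewidth.

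\subsection{A honeycomb on an ellipse}\

The \emph{honeycomb} is the graph whose vertices are the points of $\bbZ^3$ with coordinate sum $0$ (\emph{black}) or $-1$ (\emph{white}). A white vertex $w$ is adjacent to $w+e_1$, $w+e_2$, and $w+e_3$. That chords of a conic in three directions close up into hexagons is a case of Pascal's theorem. We give it in coordinates.

Let $\omega\in\bbQ(\ii)$ have positive imaginary part, and identify $(x,y)\in\bbR^2$ with the complex number $x+\omega y$. The unit circle becomes an ellipse in $\bbR^2$, and $\bbQ(\ii)$ becomes $\bbQ^2$. For a basic move $m=(c,d)$ put
$$
\theta_m:=-\frac{c+\omega d}{c+\bar\omega d}\,.
$$
For distinct $\zeta,\zeta'$ of modulus $1$, the quotient $(\zeta-\zeta')/(c+\omega d)$ is real exactly when $\zeta\zeta'=\theta_m$. So this equation says that the chord has direction $m$. Likewise, $\zeta^2=\theta_m$ says that the tangent at $\zeta$ has direction $m$.

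For $v\in\bbZ^3$ write $\theta^v:=\theta_{m_1}^{v_1}\theta_{m_2}^{v_2}\theta_{m_3}^{v_3}$. Given $\gamma\in\bbQ(\ii)$ with $|\gamma|=1$, define
\begin{equation}\label{E:zeta}
\zeta(v):=\begin{cases}\gamma\theta^v&\text{if $v$ is black},\\ (\gamma\theta^v)^{-1}&\text{if $v$ is white}.\end{cases}
\end{equation}
Then $\zeta(w)\zeta(w+e_i)=\theta_{m_i}$ for every white $w$.

\begin{lem}\label{L:ellipse}
Fix a finite induced subgraph of the honeycomb. For a dense set of $\omega$, and for all but finitely many $\gamma$ given $\omega$, Equation~\eqref{E:zeta} is a drawing of it in which no tangent at a drawn point is parallel to a basic move.
\end{lem}

\begin{proof}
We must avoid finitely many equations $\zeta(v)=\zeta(v')$ with $v\neq v'$, and finitely many equations $\zeta(v)\zeta(v')=\theta_m$ other than those of the edges. An equation from which $\gamma$ does not cancel excludes finitely many $\gamma$.

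Each of the others has the form $\prod_{m\in\M}\theta_m^{n_m}=1$, where the $n_m$ sum to $0$ and are not all $0$. It says that $\prod_m(c+\omega d)^{n_m}$ is real. This rational function of $\omega$ is not constant, since the moves are pairwise nonparallel and at least two exponents are nonzero. By the open mapping theorem it is real only on a closed, nowhere dense subset of the upper half-plane.
\end{proof}

Put $\delta_i:=e_{i+1}-e_{i+2}$, with subscripts modulo $3$. These vectors generate the lattice $\Lambda$ of black vertices, subject only to $\delta_1+\delta_2+\delta_3=0$. For integers $h,j$ let
$$
a_{hj}:=2h(\delta_1-\delta_3)+2j(\delta_2-\delta_3),\qquad b_{hj}:=a_{hj}+2\delta_3.
$$
Let $Y$ be the union of the paths $a_{hj},\ a_{hj}+\delta_i,\ a_{hj}+2\delta_i$ for $i=1,2,3$. These paths join $a_{hj}$ to $b_{h+1,j}$, $b_{h,j+1}$, and $b_{hj}$, respectively.

\begin{lem}\label{L:wall}
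For every subgraph $Y'$ of\/ $Y$, the graph $(Y')^+$ is an induced subgraph of the honeycomb.
\end{lem}

\begin{proof}
To an edge from $v$ to $v+\delta_i$ assign the junction $v-e_{i+2}$. Its three neighbors are $v$, $v+\delta_i$, and $v-\delta_{i+1}$; the last will be the table.

To see that tables are distinct from each other and from the variables, map $\Lambda$ to $(\Lambda/2\Lambda)\times(\bbZ/3)$ by $\delta_i\mapsto(\delta_i,1)$. The variables $a_{hj}$, $a_{hj}+\delta_i$, and $b_{hj}$ go to $(0,0)$, $(\delta_i,1)$, and $(0,2)$. The two tables of the $i$th path from $a_{hj}$ go to $(\delta_{i+1},2)$ and $(\delta_{i+2},0)$. These eleven values are distinct, so a table is not a variable and it determines its edge.

The subgraph is induced because every honeycomb edge has a white end, and all three edges at each junction are present.
\end{proof}

\subsection{A network of large treewidth}\

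A planar pattern has treewidth at most about the square root of its size. To do better we link many nearby copies of one pattern into a shifting network. (For switching networks in lower bounds, see \cite{CDNW}.)

Let $L\geq1$ and $k:=2^{L-1}$. Let $Y_L\subset Y$ consist of the paths
$$
a_{hj}b_{hj},\qquad a_{0j}b_{1j},\qquad a_{hj}b_{h,j+1}\ \ (j<L),
$$
for $h\in\{0,1\}$ and $0\leq j\leq L$. Let $c_j$ be the midpoint of the path $a_{1j}b_{1,j+1}$.

Take $2k$ copies of $Y_L$, numbered $x=0,\ldots,2k-1$. For each $j<L$, delete the edge $c_jb_{1,j+1}$ from every copy. In its place, join $c_j$ in copy $x$ to $b_{1,j+1}$ in copy $x+2^j$, whenever that copy exists. Call the result $H_L$. It is bipartite, with the midpoints on one side, and $H_L^+$ has $O(kL)$ nodes.

\begin{lem}\label{L:tw}
We have $\tw H_L\geq k/4-1$.
\end{lem}

\begin{proof}
In copy $x$, contract the path through $b_{0j},a_{0j},b_{1j},a_{1j}$ to a vertex $(x,j)$, and absorb the remaining midpoints. This gives a minor in which $(x,j)$ is adjacent to $(x,j+1)$ and to $(x+2^j,j+1)$.

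For $0\leq x<k\leq y<2k$, join $(x,0)$ to $(y,L)$ by the path that adds the binary digits of $y-x$ in order, lowest first. Such a path is determined by the number $y-x$ and any one of its vertices. So each vertex lies on at most $2k$ of these $k^2$ paths.

By the separator property of treewidth \cite{RS}, the minor has a set of at most $\tw H_L+1$ vertices whose deletion leaves at most half of the $k$ starting vertices in each component. For every $y$ this set meets at least $k/2$ of the paths that end at $(y,L)$. Hence $2k(\tw H_L+1)\geq k^2/2$.
\end{proof}

\begin{prop}\label{P:drawing}
The graph $H_L^+$ has a drawing, which can be computed from $L$.
\end{prop}

\begin{proof}
Draw $Y_L^+$ by Lemmas~\ref{L:ellipse} and~\ref{L:wall}, and call its points the base points. Choose $\chi=e^{\ii\vartheta}\in\bbQ(\ii)$ with $\vartheta>0$ very small. For each integer $x$, replacing $\gamma$ by $\gamma\chi^x$ in Equation~\eqref{E:zeta} gives the \emph{$x$th position} of every node of $Y_L^+$.

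Put the nodes of copy $x$ in their $x$th positions, with two exceptions. The junction and table of a rerouted edge are placed with the copy that contains its end $b_{1,j+1}$. The node $c_j$ of copy $x$ is moved as follows. Let $m$ and $m'$ be the directions of the edges at $c_j$ leading toward $a_{1j}$ and $b_{1,j+1}$. Put the node where the line of direction $m$ through the $x$th position of $c_j$ meets the line of direction $m'$ through its $(x+2^j)$th position. All points are rational, and every edge of $H_L^+$ has the direction of the corresponding edge of $Y_L^+$.

\emph{Convex position.} Let $g_\delta(t)$ be the intersection of the line of direction $m$ through $\zeta(c_j)e^{\ii t}$ with the line of direction $m'$ through $\zeta(c_j)e^{\ii(t+\delta)}$. This is smooth in $(t,\delta)$, and $g_0$ parametrizes the ellipse. The copies of $c_j$ lie on the curve $g_{2^j\vartheta}$. The copies of any other node lie on the ellipse.

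As $\vartheta\to0$, the arc that carries the copies of a node shrinks to its base point, while its tangent and curvature tend to those of the ellipse. So for small $\vartheta$, the tangent to the arc at any drawn point has all the other drawn points strictly on one side. For points of the same arc this follows from the curvature. For the rest it follows from the same property of the base points.

\emph{No other attacks.} Two points of one arc span a nearly tangent line, which is not parallel to a basic move. If two base points are not on a common line of direction $m\in\M$, then neither are any of their copies.

Finally, suppose two base nodes are adjacent in direction $m$. The line of direction $m$ through a copy of either one passes through the $x$th positions of both, for a definite $x$. Different $x$ give different lines, since $m$ is not tangent to the ellipse there. So two copies share such a line only when they have the same $x$, that is, when they are adjacent in $H_L^+$.

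Being a drawing is a decidable property of a finite rational configuration, so a drawing can be found by search.
\end{proof}

\section{Three or More Moves}\label{three}

\subsection{Anchors}\

Fix a bipartite graph $H$, with sides $V_1$ and $V_2$, and a drawing of $H^+$. For each node choose a primitive integral linear functional $\lambda_\nu$ with $\lambda_\nu(p_\nu)>\lambda_\nu(p_\mu)$ for all $\mu\neq\nu$.

Let $\eta>0$. An \emph{anchor system of scale $S$} consists of one lattice point $P_\nu$ for each node, and possibly some \emph{extra} lattice points, such that:
\begin{enumerate}[({A}1)]
\item $\lambda_\nu(P_\nu-P)\geq\eta\max(S,|P_\nu-P|)$ for every node $\nu$ and every other anchor $P$.
\item For $\nu\neq\mu$ and $m\in\M$, the number $\xi_m(P_\nu-P_\mu)$ is $0$ if $\nu\mu$ is an edge of direction $m$, and otherwise has absolute value at least $\eta S$.
\end{enumerate}
If $\eta$ is small enough in terms of the drawing, the points $P_\nu=Sp_\nu$ form an anchor system whenever they are integral.

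Constants in Proposition~\ref{P:reduction} and its proof, including those in $O(\cdot)$, depend computably on $\pP$, the drawing, the $\lambda_\nu$, and $\eta$, and on nothing else.

\subsection{Boards that count solutions}\

\begin{prop}\label{P:reduction}
There is a constant $C$ with the following property. Given a constraint system on $H$ with domain $[n]$ and an anchor system of scale $S\geq Cn^8$, the number of solutions can be computed from $O(1)$ values $u_\pP(q;B')$ with $q\leq|V(H^+)|$. The time is polynomial in $n$ and the diameter of the anchor system.

The boards $B'$ are obtained from the lattice points of one convex polygon $\cB$ by deleting points within distance $O(n^8)$ of the $P_\nu$. This polygon is the convex hull of the extra anchors and of points within distance $O(n^8)$ of the $P_\nu$.
\end{prop}

\begin{proof}
We may assume that every relation is nonempty. For each node choose a basis $\tau_\nu,\sigma_\nu$ of $\bbZ^2$ with $\lambda_\nu(\tau_\nu)=0$ and $\lambda_\nu(\sigma_\nu)=1$. If $m$ is the direction of an edge at $\nu$, then $\xi_m(\tau_\nu)=\pm\lambda_\nu(m)\neq0$. Let $\Delta$ be a positive common multiple of all the nonzero numbers $\det(m,m')$ and $\lambda_\nu(m)$, for $m,m'\in\M$. We choose large integral constants $C_1,C_2,C_3,C$ in that order.

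\medskip
{\bf Encoding the relations.}
For a variable $v$ and $a\in[n]$ put
$$
y_v(a):=s_v\,(C_1na\,\tau_v-a^2\sigma_v),\qquad
s_v:=\begin{cases}1&\text{if }v\in V_1,\\ C_2n^2&\text{if }v\in V_2.\end{cases}
$$
If $m$ is the direction of an edge at $v$, then $a\mapsto\xi_m(y_v(a))/s_v$ is an integral function of size $O(n^2)$. It is injective because $C_1$ is large.

Let $w$ be the junction of an edge $uv$, where $u\in V_1$ and $v\in V_2$. Let $m,m',m''$ be the directions from $w$ to $u$, $v$, and the table $w'$, with the sign of $m''$ chosen so that $\lambda_{w'}(m'')>0$. The lines $y_u(a)+\bbR m$ and $y_v(b)+\bbR m'$ meet at a point $z(a,b)\in\Delta^{-1}\bbZ^2$. Thus
$$
j_w(a,b):=\Delta^2\,\xi_{m''}(z(a,b))/\xi_{m''}(\tau_{w'})
$$
is an integer, of size $O(n^4)$. It is a linear combination of $\xi_m(y_u(a))$ and $\xi_{m'}(y_v(b))$ with nonzero constant coefficients. Since $C_2$ is large, $j_w$ is injective on $[n]^2$.

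Let $U:=C_3n^4$ and define the \emph{offsets}
\begin{align*}
O_v(a)&:=\Delta^3U\,y_v(a) &&\text{for } a\in[n],\\
O_{w'}(a,b)&:=\Delta\big(Uj\,\tau_{w'}-j^2m''\big),\quad j=j_w(a,b), &&\text{for } (a,b)\in R_{uv}.
\end{align*}
They lie in $\Delta\bbZ^2$ and have length $O(n^8)$. Consider the three lines
\begin{equation}\label{E:lines}
O_u(a)+\bbR m,\qquad O_v(b)+\bbR m',\qquad O_{w'}(a',b')+\bbR m''.
\end{equation}
Any two of them meet at a lattice point of length $O(n^8)$. The first two meet at $\Delta^3Uz(a,b)$, while $\xi_{m''}(O_{w'}(a',b'))=\Delta^3U\xi_{m''}(z(a',b'))$. Therefore
\begin{equation}\label{E:concurrent}
\text{the three lines are concurrent}\iff(a,b)=(a',b').
\end{equation}

Choose a multiple $h=O(n^8)$ of $\Delta$ so large that $|\lambda_w|<h$ at all the pairwise intersections, for all junctions $w$. Then choose an integer $\ell=O(n^8)$ so large that the part of each line \eqref{E:lines} on which $|\lambda_w|\leq h$ lies in the parallelogram
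$$
\Pi_w:=\{x\tau_w+y\sigma_w:|x|\leq\ell,\ |y|\leq h\}.
$$

\medskip
{\bf The board.}
For a variable or table $\nu$, let $F_\nu$ be the set of its offsets, translated by $P_\nu$. The \emph{generators} are the points of these sets, the corners of the parallelograms $P_w+\Pi_w$, and the extra anchors. Let $\cB$ be their convex hull and let $B:=\cB\cap\bbZ^2$. For a junction $w$ put
$$
F_w:=\{z\in B:\lambda_w(z-P_w)>-h\}.
$$

\emph{For a variable or table $\nu$, every point of $F_\nu$ is a vertex of $\cB$.} The offsets have the form $\alpha j\tau_\nu-\beta j^2e$, where $\alpha,\beta>0$ and $e$ is a constant vector with $\lambda_\nu(e)>0$. The ratio $\beta|j|/\alpha$ is at most $1/C_1$ for a variable and is $O(n^4)/U$ for a table. Let $\tau^*$ be the functional with $\tau^*(\tau_\nu)=1$ and $\tau^*(e)=0$. Among the offsets, the functional
$$
\lambda':=\lambda_\nu+\frac{2\beta j\lambda_\nu(e)}{\alpha}\,\tau^*
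$$
is maximized only by the one with index $j$. As $C_1$ and $C_3$ are large, $\lambda'-\lambda_\nu$ has norm at most $\eta/2$. By (A1), $\lambda'(P_\nu-P)\geq\eta S/2$ for every other anchor $P$. Every generator is within $O(n^8)$ of its anchor and $S\geq Cn^8$, so the chosen point is the unique maximizer of $\lambda'$ on $\cB$.

\emph{For a junction $w$, the set $F_w$ lies within $O(n^8)$ of $P_w$.} By (A1), the convex function $\lambda_w(z-P_w)+\eta|z-P_w|$ is at most $O(n^8)$ at every generator, hence on $\cB$. The claim follows. Also by (A1), the maximum of $\lambda_w(z-P_w)$ on $\cB$ is $h$.

In particular, the sets $F_\nu$ are pairwise disjoint. Deleting any collection of them from $B$ leaves a board, because it amounts to intersecting $\cB$ with half-planes and then removing extreme points.

\medskip
{\bf The attacks.}
Place one piece in $F_\nu$ for each variable and table $\nu$; call this a \emph{selection}. By (A2), pieces in $F_\nu$ and $F_\mu$, for any two distinct nodes, can attack only if $\nu\mu$ is an edge, and then only in its direction. So the selected pieces do not attack each other, and neither do pieces at different junctions.

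The attacked points of $F_w$ are those on three lines. By (A2), these are the lines \eqref{E:lines} translated by $P_w$. The line of direction $m$ meets $F_w$ in exactly its lattice points with $-h<\lambda_w(z-P_w)\leq h$, and there are $2h/|\lambda_w(m)|$ of them. The same holds for $m'$ and $m''$. Any two of the lines meet in $F_w$. Hence the number of unattacked points of $F_w$ is $\kappa_w-\iota_w$, where $\iota_w$ is $1$ if the three lines are concurrent and $0$ if not, and
$$
\kappa_w:=|F_w|-\frac{2h}{|\lambda_w(m)|}-\frac{2h}{|\lambda_w(m')|}-\frac{2h}{|\lambda_w(m'')|}+3.
$$
The integer $\kappa_w$ does not depend on the selection, and we can compute it.

\medskip
{\bf The count.}
For a set $J$ of junctions, let $\hat J$ consist of $J$ and all variables and tables. Let $Z(J)$ count the nonattacking configurations that have one piece in each $F_\nu$ with $\nu\in\hat J$, and no other pieces. A configuration of $|\hat J|$ pieces is of this kind exactly when it meets all of those sets. By inclusion--exclusion,
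$$
Z(J)=\sum_{I\subseteq\hat J}(-1)^{|I|}\,u_\pP\Big(|\hat J|;\ B\setminus\bigcup_{\nu\in I}F_\nu\Big).
$$
On the other hand, $Z(J)$ is the sum of $\prod_{w\in J}(\kappa_w-\iota_w)$ over all selections. Writing $\iota_w=\kappa_w-(\kappa_w-\iota_w)$ and expanding, we obtain
$$
\sum_{\text{selections}}\ \prod_w\iota_w=\sum_J(-1)^{|J|}Z(J)\prod_{w\notin J}\kappa_w.
$$
By \eqref{E:concurrent}, the left side is the number of solutions of the constraint system. Indeed, each table can complete a concurrency only if its relation is satisfied, and then in exactly one way.
\end{proof}

\subsection{The lower bound}\

\begin{thm}[Three-Move Theorem]\label{T:three}
If\/ $|\M|\geq3$, then computing $u_\pP(q;B)$ is \sW-complete. Under ETH it cannot be done in time $f(q)N^{o(q/\log^2q)}$.
\end{thm}

\begin{proof}
Take $H=H_L$ with the drawing of Proposition~\ref{P:drawing}. Use the anchors $Sp_\nu$, where $S$ is the least common denominator of the drawing times $\lceil Cn^8\rceil$. Proposition~\ref{P:reduction} reduces counting solutions on $H_L$ to a number of queries that depends only on $L$. They have $q=O(k\log k)$ and $N\leq g(L)n^8$, with $g$ computable.

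The treewidth of $H_L$ is unbounded, so Theorem~\ref{T:CSP}(a) gives \sW-hardness. An algorithm with the stated running time would count solutions in time $f'(L)n^{o(k/\log k)}$. By Lemma~\ref{L:tw} and Theorem~\ref{T:CSP}(b), that contradicts ETH.
\end{proof}

\section{The Square with Rounded Corners}\label{rounded}

The queen's moves are perpendicular to the mirror lines of the square. This lets us cut a nearly circular drawing into four quadrants and pull them apart without disturbing its attacks.

Call a board $B\subseteq[N]^2$ an \emph{$\epsilon$-rounded square} if it contains every cell outside the four corner squares of side $N^\epsilon$.

\begin{thm}[Rounded-Corner Theorem]\label{T:rounded}
Fix $\epsilon>0$. Let\/ $\pP$ be the queen, or a rider with three of the queen's moves and no others. Computing $u_\pP(q;B)$ for $\epsilon$-rounded squares $B$ is \sW-complete. Under ETH it cannot be done in time $f(q)N^{o(q/\log^2q)}$.
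\end{thm}

\begin{proof}
We may assume that $1/\epsilon$ is an integer. Write $s_\nu\in\{\pm1\}^2$ for the vector of signs of the coordinates of $p_\nu$. We claim that the drawing of $H_L^+$ and the functionals can be chosen as follows.
\begin{enumerate}[({Q}1)]
\item The coordinates of $p_\nu$ have absolute value between $1/2$ and $9/10$. The coefficients of $\lambda_\nu$ are nonzero and have the signs $s_\nu$.
\item $\lambda_\nu(p_\nu)>\lambda_\nu(e)$ for $e=(\pm1,0)$ and $e=(0,\pm1)$.
\item If $\nu\mu$ is an edge of direction $m$, then $\xi_m(s_\nu-s_\mu)=0$.
\end{enumerate}

Consider the limiting values $\omega=\ii$, $\gamma=(3+4\ii)/5$, and $\chi=1$. Each $\theta_m$ is then a fourth root of unity. So every node is at one of the eight points $(\pm\frac35,\pm\frac45)$, $(\pm\frac45,\pm\frac35)$ of the unit circle, and (Q1) and (Q2) hold for the outward normals. The ends of an edge of direction $m$ are exchanged by the reflection $\zeta\mapsto\theta_m\bar\zeta$, which reverses $m$. That reflection is a signed permutation of the coordinates, so it also exchanges their sign vectors. This gives (Q3).

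All three conditions persist under small perturbations. By Lemma~\ref{L:ellipse} and the proof of Proposition~\ref{P:drawing}, there are drawings arbitrarily close to the limit, with functionals arbitrarily close in direction to these normals. That proves the claim, and again a suitable choice can be found by search.

Let $S$ be a multiple of the common denominator of the drawing, and let $T:=3S^{1/\epsilon}$. Define
$$
P_\nu:=Sp_\nu+Ts_\nu,
$$
and take as extra anchors the sixteen points $Se+Ts$, with $e$ as in (Q2) and $s\in\{\pm1\}^2$. We verify (A1) and (A2) with an $\eta$ that does not depend on $S$.

For another anchor $P=Sp+Ts$, we have
$$
P_\nu-P=S(p_\nu-p)+T(s_\nu-s).
$$
Here $\lambda_\nu(p_\nu-p)$ is a positive constant, by the choice of $\lambda_\nu$ and (Q2). Also $\lambda_\nu(s_\nu-s)\geq|s_\nu-s|$, by (Q1) and integrality. That gives (A1).

If $\xi_m(s_\nu-s_\mu)=0$, then $\xi_m(P_\nu-P_\mu)=S\xi_m(p_\nu-p_\mu)$, and (A2) follows from the definition of a drawing. Otherwise $\nu\mu$ is not an edge of direction $m$, by (Q3), and
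$$
|\xi_m(P_\nu-P_\mu)|\geq2T-4S\geq2S.
$$

Now apply Proposition~\ref{P:reduction}, with $S$ a large constant multiple of $n^8$. The convex hull of the extra anchors contains every point of the square $[-T-S,T+S]^2$ outside the four regions where $|x|>T$ and $|y|>T$. By (Q1), all points within $O(n^8)$ of a $P_\nu$ lie in the square and in those regions. So each board $B'$ is a square of side $N=2(T+S)+1$ with some cells removed from corner squares of side $S\leq N^\epsilon$. Since $N\leq g(L)n^{8/\epsilon}$ with $g$ computable, the proof ends as for Theorem~\ref{T:three}.
\end{proof}

\section{Questions, Extensions}\label{last}

\subsection{The square itself}\

Our reductions store their data in the boundary of the board. The exact square has no room for it: there are only polynomially many inputs of size $N$, and for fixed $q$ the quasipolynomial of \cite{QQ1} solves the problem. So the cost of the $n$-Queens Problem is not determined here. A nearer goal is to remove the exponentially many queries from Proposition~\ref{P:reduction}.

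\begin{prob}
Is counting nonattacking queens on $\epsilon$-rounded squares \sP-complete?
\end{prob}

\subsection{Other pieces near other boards}\

Theorem~\ref{T:rounded} uses the symmetry between the queen and the square, but we expect the phenomenon to be general. By Proposition~\ref{P:reduction}, what is needed is a supply of drawings near a given convex curve.

\begin{conj}
For every rider with at least three moves and every convex polygon, counting is \sW-hard on the boards that, after rescaling, lie within any prescribed Hausdorff distance of that polygon.
\end{conj}

\subsection{Existence}\

Both of our reductions subtract large counts, so they say nothing about whether a count is zero. For two moves that is a bipartite matching problem.

\begin{prob}
Is it NP-complete to decide whether $q$ nonattacking queens fit on a given convex board?
\end{prob}

\section*{Appendix: Dictionary of Notation}

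\noindent\begin{tabular}{ll}
$\pP$, $\M$ & rider, set of basic moves (Section~\ref{prelim})\\
$\xi_m$ & $\det(m,\cdot)$ (Section~\ref{prelim})\\
$B$, $N$ & board, side of the enclosing square (Section~\ref{prelim})\\
$u_\pP(q;B)$ & number of nonattacking configurations (Section~\ref{prelim})\\
$R_{uv}$ & relation of a constraint system (Section~\ref{prelim})\\
$\cD$, $\pi$ & division, profile (Section~\ref{few})\\
$H^+$ & $H$ with junctions $w$ and tables $w'$ (Section~\ref{patterns})\\
$p_\nu$ & point of a drawing (Section~\ref{patterns})\\
$\omega$, $\gamma$, $\theta_m$, $\chi$ & parameters of the drawing (Section~\ref{patterns})\\
$Y_L$, $H_L$ & base pattern, shifting network (Section~\ref{patterns})\\
$\lambda_\nu$ & functional that exposes $p_\nu$ (Section~\ref{three})\\
$P_\nu$, $S$ & anchor, scale (Section~\ref{three})\\
$O_\nu$, $F_\nu$ & offset, removable part of the board (Section~\ref{three})\\
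$s_\nu$, $T$ & sign vector, displacement of a quadrant (Section~\ref{rounded})
\end{tabular}

\end{document}
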